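\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\xb}{{\bar x}}
\newcommand{\cT}{{\cal T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\Large\bf Forward-Central Jet Correlations with\\[1mm]
Inter-Jet Evolution and Multiple Scattering}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.6cm
\begin{center}\large Abstract\end{center}

When a forward and a central jet are far apart in rapidity, the gluons
radiated between them must be resummed, and each of these gluons can
rescatter on the small-$x$ hadron. We solve the nonlinear equations for
these two effects for jets harder than the saturation scale, at leading
logarithmic accuracy and leading power. For any number of colors, the
back-to-back cross section factorizes into Regge factors and a soft
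function. At large $N_c$ we obtain the soft function in closed form for
any number of tagged jets, and we bound the finite-$N_c$ remainder of the
quark channel to all orders. The dijet cross section at any azimuthal
separation is then the linear BFKL Green function convoluted with a
channel-dependent gluon distribution. For an incoming quark the
rescattering of inter-jet radiation cancels. For an incoming gluon it
leaves one color dipole, evaluated at the rapidity of the forward jet.

\section{Introduction}

The forward calorimeters of the Large Hadron Collider (LHC) allow one to
correlate jets several units of rapidity apart. Such final states probe
one hadron at large and the other at small momentum fraction, and they
leave a wide interval open to radiation. They are used to study the QCD
radiation pattern at high energy and the approach to gluon saturation.

Deak, Hautmann, Jung and Kutak~\cite{dhjk} computed forward-central jet
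correlations from high-energy factorization~\cite{cch,dhjk09} coupled to a
parton shower. They found that large-angle radiation reshapes the
azimuthal distribution, and that multiple parton chains can imitate some
effects of this radiation. The multiple chains were taken from a separate
Monte Carlo model.

Multiple scattering on the small-$x$ hadron has since been included
through process-dependent transverse momentum dependent (TMD)
distributions \cite{dmxy,mpr,bkk} and the improved TMD (ITMD)
formula~\cite{itmd,abk}. Sudakov factors have been added~\cite{mxy,hkks},
and three-jet final states computed~\cite{trijet}; see~\cite{review} for a
review. These calculations do not solve the small-$x$ evolution across the
interval $\Delta y$ between the jets. The BFKL approach~\cite{bfkl,mn} does
sum the terms $(\alpha_s\Delta y)^n$, also together with Sudakov
logarithms~\cite{mswxy,cns}, but it keeps a single chain.

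Equations that contain both effects were derived at large $N_c$
in~\cite{jmk} and at any $N_c$ in~\cite{klw}. Iancu and
Triantafyllopoulos~\cite{it} put them in Langevin form. Lappi and
Ramnath~\cite{lr} showed that one of the Langevin equations is linear and
recovered BFKL for a dilute target. To our knowledge no solution is known
for a dense target. Phenomenological studies have instead attached a BFKL
Green function to a single saturated gluon density~\cite{klm}.

In this paper we solve these equations for hard jets. Let the forward jet
have rapidity $y_f$ and transverse momentum $p$, and the central jet $y_c$
and $k$. Set $\ab=\alpha_sN_c/\pi$ and $\tau=\ab(y_f-y_c)$. We find
\begin{equation}\label{main}
\frac{d\sigma}{dy_f\,d^2p\,dy_c\,d^2k}
=\frac{2\alpha_s^2}{p^2k^2}\sum_a\frac{C_a}{C_F}\,x_Af_a(x_A)
\int d^2l\;G(p,l-k;\tau)\,\Phi_a(l)\;.
\end{equation}
Here $f_a$ is the collinear density of the incoming parton, $C_a$ is its
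Casimir, and $G$ is the BFKL Green function with
$G(p,p';0)=\delta^2(p-p')$. With
$\Phi(l)=\int d^2b\,e^{-il\cdot b}\,\Phi(b)/(2\pi)^2$, the distributions are
\begin{equation}\label{mainphi}
\Phi_q(b)=\tfrac12\left[F^{\rm dip}_{y_c}(b)
+S_{y_c}(b)\,F^{\rm WW}_{y_c}(b)\right]\;,\qquad
\Phi_g(b)=S_{y_f}(b)\,\Phi_q(b)\;,
\end{equation}
where $F^{\rm dip}$ and $F^{\rm WW}$ are the dipole and
Weizs\"acker-Williams gluon distributions and $S$ is the dipole
$S$-matrix. Eq.~(\ref{main}) sums all powers of $\alpha_s\Delta y$, of
$\alpha_s\ln(1/x)$ and of $Q_s/|p+k|$, with $Q_s$ the saturation scale.
Eq.~(\ref{njet}) below extends the back-to-back limit to any number of jets.

We work at leading logarithmic accuracy with fixed coupling. Terms
suppressed by a power of $Q_s/|k|$ are dropped order by order in
perturbation theory. Eqs.~(\ref{main}) and (\ref{mainphi}) hold up to
$1/N_c^2$ corrections, while the factorization that leads to them holds for
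any $N_c$. No Gaussian approximation is made for the target.

Sec.~\ref{sec:fact} derives the factorization. Sec.~\ref{sec:evol} solves
the evolution between the jets. Sec.~\ref{sec:lhc} completes the derivation
of Eq.~(\ref{main}) and discusses the dependence on transverse momentum,
rapidity and azimuth. We conclude in Sec.~\ref{sec:conc}.

\section{Hadroproduction of jets far apart in rapidity}\label{sec:fact}

We first recall the formulation of~\cite{klw,it}. We write $N=N_c$,
$\kappa=\alpha_s/\pi^2$, $\int_z=\int d^2z$ and
$K^i_{xz}=(x-z)^i/(x-z)^2$. Rapidity increases towards the large-$x$
hadron. The other hadron, the target, is described by Wilson lines
$U_x\in SU(N)$, and we define $\cT^c_x=U_x^\dagger t^cU_x$. A step $dy$ of
JIMWLK evolution is~\cite{biw,it}
\begin{equation}\label{lang}
U_x\to e^{i\,d\alpha^L_x}\,U_x\,e^{-i\,d\alpha^R_x}\;,\quad
d\alpha^L_x=\sqrt\kappa\int_zK^i_{xz}\,d\nu^i_z\;,\quad
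d\alpha^R_x=\sqrt\kappa\int_zK^i_{xz}\,d\tilde\nu^i_z\;.
\end{equation}
Here $d\nu^i_z=d\nu_z^{ic}t^c$ is Gaussian white noise of variance $dy$, and
$d\tilde\nu_z=U_z^\dagger d\nu_zU_z$, with $U_z$ taken before the step. This
conjugation is an orthogonal map fixed by the past. Hence $d\tilde\nu$ is
also white noise independent of the past. We restrict $z$ to a large disc
of radius $L$, which drops out of the results.

Consider a forward parton at $y_f\equiv y_{n+1}$ and $n$ tagged gluons with
momenta $k_m$ at widely spaced rapidities $y_1<\dots<y_n<y_f$. The dijet
case is $n=1$, with $y_1=y_c$. Each tagged gluon inserts the production
Hamiltonian of~\cite{klw,it}. This applies, in the amplitude and in its
conjugate, the variation
\begin{equation}\label{vary}
\delta_mU_x=\int_we^{-ik_m\cdot w}K^i_{xw}\,U_x\,(\cT^c_x-\cT^c_w)
\qquad\mbox{at }y=y_m\;,
\end{equation}
which is then propagated to $y_f$ at fixed $d\nu$. Equivalently, $\delta_m$
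is a derivative with respect to the noise at $y_m$. The cross section,
differential in all rapidities and transverse momenta, is
\begin{equation}\label{exact}
d\sigma_n=\sum_a\frac{x_Af_a(x_A)\,\kappa^n}{(2\pi)^{2n+2}\,d_a}
\av{\sum\tr_a{\cal A}^\dagger{\cal A}}\;,\qquad
{\cal A}=\int_xe^{-ip\cdot x}\,\delta_1\cdots\delta_nU_x(y_f)\;.
\end{equation}
The trace is in the representation of parton $a$, of dimension $d_a$. The
inner sum runs over the colors and polarizations of the tagged gluons, and
the average is over the target and the noise. Eq.~(\ref{exact}) includes
any number of chains between the target and the incoming parton or its
descendants. It is our starting point.

Write $\delta_1U_x=U_x\omega_x$. Varying Eq.~(\ref{lang}) gives
$\omega\to e^{i\,d\alpha^R}\omega\,e^{-i\,d\alpha^R}
+e^{i\,d\alpha^R}\delta e^{-i\,d\alpha^R}$, with
$\delta\,d\tilde\nu_z=[d\tilde\nu_z,\omega_z]$. Expanding to second order
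in the noise, one finds the It\^o equations
\begin{align}
d\omega_x&=i\sqrt\kappa\int_zK^i_{xz}\,[d\tilde\nu^i_z,\omega_x-\omega_z]
-\frac{\ab}{2\pi}\,dy\int_zK_{xz}^2\,(\omega_x-\omega_z)\;,\label{omega}\\
dU_x&=i\sqrt\kappa\,U_x\int_zK^i_{xz}\,d\nu_z^{ic}\,(\cT^c_x-\cT^c_z)
+\kappa\,dy\,U_x\int_zK^2_{xz}\,\cT^c_x(\cT^c_z-\cT^c_x)\;.\label{ito}
\end{align}
Eq.~(\ref{omega}) is the linear equation of~\cite{lr}. The problem remains
nonlinear because the amplitude is the product $U\omega$, and the two
factors are driven by the same gluons.

\subsection{Leading regions of the jet cross section}\label{sec:reg}

Let $P_m=k_1+\dots+k_m$ and $q=p+P_n$. All jet momenta are of order
$P\gg Q_s$, where $Q_s$ is the saturation scale at $y_f$. We assume generic
momenta, so that the only combination that may be small is the imbalance
$q$.

We take $U$ to be smooth at the start of the evolution and expand
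Eq.~(\ref{exact}) in powers of $\alpha_sy$, including the evolution below
$y_1$. Each term is an integral over the points $x,w_m$ of the amplitude,
the points $\xb,\bar w_m$ of its conjugate, and one point $z$ for each
untagged gluon. The integrand is a smooth product of initial Wilson lines
times kernels $K$. Every $z$ carries two kernels, and every $w_m$ or
$\bar w_m$ carries one. Each kernel joins its gluon to an emitter of higher
rapidity.

At large $P$ the Fourier integrals are governed by the singularities of the
integrand. These occur when the points collect into clusters of size
$\rho\sim1/P$, with the hard momenta in each cluster summing to zero. There
are two types of configuration:
\begin{itemize}
\item[I.] The points $x,w_1,\dots,w_n$ form one cluster and the barred
points another. This requires $|q|\ll P$.
\item[II.] Each of $x,w_1,\dots,w_n$ lies in the same cluster as its barred
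partner.
\end{itemize}

Suppose there are $s$ clusters. The relative positions of the $2n+2$ tagged
points give $\rho^{2(2n+2-s)}$, and their kernels give at most
$\rho^{-2n}$. A point $z$ in a cluster gives at most
$\rho^2\rho^{-2}=1$. Any kernel that joins a point of a cluster to an
emitter outside it costs one further power of $\rho$.

The points $w_1$ and $\bar w_1$ each cost one more power. If the emitter
$u$ of $w_1$ is inside the cluster, the factor $\cT_u-\cT_{w_1}$ in
Eq.~(\ref{vary}) is $O(\rho)$. If it is outside, the part of the vertex
that is constant across the cluster has no Fourier component at $k_1$. The
total is thus at most $\rho^{2n+6-2s}$. Nested subclusters only add
logarithms. They cause no divergence, since the vertices in
Eqs.~(\ref{vary}), (\ref{omega}) and (\ref{ito}) vanish at coincident
points.

Type I has $s=2$ and scales as $\rho^{2n+2}$. In type II there are $s-1$
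clusters that do not contain $x$. The most forward gluon in each of them
has two kernels leaving the cluster, which costs $\rho^2$. Type II is
therefore at most $\rho^{2n+4}$. So type I dominates for $|q|\ll P$, and in
it no kernel joins a point of a cluster to an outside emitter. Three
consequences follow for the cluster around $x$.

(a) The Wilson lines are equal across the cluster up to $O(\rho)$. This is
true initially. It is preserved because outside gluons rotate the cluster
uniformly, while both terms of Eq.~(\ref{ito}) vanish for $U_z=U_x$. Hence a
gluon in the cluster, tagged or not, decouples from $U$ at leading
power.\footnote{The one power of $\rho$ kept at $y_1$ is the gradient of the
single field $\cT(y_1)$. Gluons with both ends on this field are part of its
evolution, and we retain them.}

(b) An untagged gluon in the cluster cannot attach to the conjugate
amplitude, since its chain of emitters would have to end at $\xb$. By (a),
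both of its ends lie on $\omega$. Such gluons make up the second term of
Eq.~(\ref{omega}).

(c) The chain of emitters from $w_1$ to $x$ stays in the cluster. For a
gluon $z$ outside the cluster, the term $\omega_z$ in Eq.~(\ref{omega}) is
therefore absent.

\subsection{Hard vertices and factorization}

We use $\int_xe^{-il\cdot x}x^i/x^2=-2\pi i\,l^i/l^2$. The Fourier transform
of Eq.~(\ref{vary}) at $y_1$ is
\begin{equation}\label{first}
\omega(p')=2\pi i\left(\frac{k_1^i}{k_1^2}+\frac{p'^i}{p'^2}\right)
\cT^c(p'+k_1)\;.
\end{equation}
In region I the argument of $\cT$ is soft. Expanding in it gives
\begin{equation}\label{first2}
\delta_1U_x=-\frac{2\pi}{k_1^2}\,e^{-ik_1\cdot x}\,
h^{ij}\;i[t^c,A^j_x]\,U_x\;,\qquad A^j=i(\partial^jU)U^\dagger\;,
\end{equation}
where $h^{ij}=\delta^{ij}-2k_1^ik_1^j/k_1^2$ obeys $h^{ij}h^{il}=\delta^{jl}$.

Between $y_m$ and $y_{m+1}$ we have $\omega_x=e^{-iP_m\cdot x}\phi_x$, with
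$\phi$ slowly varying. By (a), each later tagged gluon acts through the
noise vertex of Eq.~(\ref{omega}):
\begin{equation}\label{lip}
\int_we^{-ik_m\cdot w}K^i_{xw}[\cT^c_x,\omega_x-\omega_w]
=2\pi\left(\frac{k_m^i}{k_m^2}-\frac{P_m^i}{P_m^2}\right)
e^{-iP_m\cdot x}\;i[\cT^c_x,\phi_x]\;.
\end{equation}
This is the Lipatov vertex. The square of the bracket is
$P_{m-1}^2/(k_m^2P_m^2)$.

By (b) and (c), the evolution between two tagged gluons is
\begin{equation}\label{phi}
d\phi_x=i\sqrt\kappa\int_zK^i_{xz}[d\tilde\nu^i_z,\phi_x]
+\epsilon(P_m)\,\phi_x\,dy\;,
\end{equation}
with the gluon Regge trajectory
\begin{equation}\label{traj}
\epsilon(P)=-\frac{\ab}{2\pi}\int_{|z|<L}\frac{1-e^{iP\cdot z}}{z^2}
=-\frac{\ab}{2}\ln\frac{P^2L^2}{c_0^2}\;,\qquad c_0=2e^{-\gamma_E}\;.
\end{equation}
Gluons close to $x$ are power suppressed in the first term of
Eq.~(\ref{phi}) and in Eq.~(\ref{ito}). We may therefore replace $K$ in both
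by $K^i(r)=r^i/(r^2+r_0^2/e)$, for any $r_0\ll1/Q_s,1/|q|$. This kernel
satisfies $\int_zK^2=\pi\ln(L^2/r_0^2)$.

Let $V^L_x$ and $V^R_x$ be the ordered products of $e^{i\,d\alpha_x^L}$ and
$e^{i\,d\alpha_x^R}$ over the interval, so that
$U\to V^LUV^{R\dagger}$. The rotation $\phi\to V^R\phi V^{R\dagger}$ has the
noise term of Eq.~(\ref{phi}) and the drift $-(\ab/2)\ln(L^2/r_0^2)$. The
solution of Eq.~(\ref{phi}) is thus this rotation times
$(c_0^2/P_m^2r_0^2)^{\tau_m/2}$, where $\tau_m=\ab(y_{m+1}-y_m)$.

The color structure of the amplitude is $\psi_xU_x$, with
$\psi\propto U\phi U^\dagger$ Hermitian and traceless. It is built by
starting from $\psi=A^j(y_1)$ and applying, for $m=1,\dots,n$, the map
\begin{equation}\label{map}
\psi\to V^L\,i[t^{c_m},\psi]\,V^{L\dagger}\;,\qquad U\to V^LUV^{R\dagger}\;.
\end{equation}
With $b=x-\xb$, we obtain for $|q|\ll P$ and any $N$
\begin{equation}\label{factor}
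d\sigma_n=\sum_a\frac{x_Af_a(x_A)\,\kappa^n}{4\pi^2d_a\,p^2}
\prod_{m=1}^n\frac1{k_m^2}\left(\frac{c_0^2}{P_m^2r_0^2}\right)^{\tau_m}
\int_{x\xb}e^{-iq\cdot b}\av{\sum\tr_a\,\psi_\xb\psi_xU_xU_\xb^\dagger}\;.
\end{equation}
The last factor is the soft function. It does not depend on the hard
momenta.

\section{Inter-jet evolution and the gluon distributions}\label{sec:evol}

The soft function is still nonlinear, because $d\nu$ and $d\tilde\nu$ are
correlated through the evolving Wilson lines. We will see that this
correlation can be bounded without being computed. From here on a bar marks
a matrix at $\xb$, and $\|B\|^2=\tr B^\dagger B/N$.

\subsection{Color averages over one interval}

Fix the state at the start of an interval and define
\begin{equation}
M=\bar V^{L\dagger}V^L\;,\qquad M'=V^{R\dagger}\bar V^R\;.
\end{equation}
One step multiplies $M$ by
$\bar V^{L\dagger}e^{-i\,d\bar\alpha^L}e^{i\,d\alpha^L}\bar V^L$. This
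increment is isotropic in color and independent of the past, with variance
$\kappa\,dy\int_z(K_{xz}-K_{\xb z})^2$ per generator. So $M$ is a Brownian
motion on $SU(N)$. Since $d\tilde\nu$ is also white, $M'$ has the same
distribution. The mean in a representation of Casimir $C$ is $\eta^{C/N}$,
where
\begin{equation}\label{eta}
\eta=\exp\left[-\frac{\tau_m}{2\pi}\int_z(K_{xz}-K_{\xb z})^2\right]
=\left(\frac{r_0^2}{b^2}\right)^{\tau_m}\;.
\end{equation}
The last form holds for $|b|\gg r_0$. In particular,
\begin{equation}\label{moments}
\av{M}=\eta^{C_F/N}\;,\qquad
\av{MBM^\dagger}=\eta B+(1-\eta)\,\frac{\tr B}{N}\;.
\end{equation}
The second relation gives
$\av{|\tr BM|^2}=\eta|\tr B|^2+(1-\eta)\|B\|^2$.

Now introduce an independent Gaussian angle $\theta$ with
$\av{e^{i\theta}}=\eta^{1/(2N^2)}$. The variable $e^{i\theta}\tr BM$ has mean
$\eta^{1/2}\tr B$ and variance $(1-\eta)\|B\|^2$. The same holds for
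$e^{-i\theta}\tr CM'$, with $B$ replaced by $C$. The angle cancels in their
product, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}
\Big|\av{\tr BM\;\tr CM'}-\eta\,\tr B\,\tr C\Big|
\le(1-\eta)\,\|B\|\,\|C\|\;.
\end{equation}
This holds for all fixed matrices $B$ and $C$, however $M$ and $M'$ are
correlated. The traces are of order $N$, while the norms are of order one.

\subsection{Solution for quark and gluon channels}

In the fundamental representation define
\begin{equation}
D=\sum\tr\bar\psi\psi\,U\bar U^\dagger\;,\qquad
W=\sum\tr\bar\psi\psi\;,\qquad
\hat S=\frac1N\tr U\bar U^\dagger\;.
\end{equation}
Let $D_m$ and $W_m$ be their values after $m$ applications of
Eq.~(\ref{map}). The initial values define the standard
distributions~\cite{dmxy},
\begin{equation}\label{tmds}
\left\{F^{\rm dip}_{y_1}(b),\,F^{\rm WW}_{y_1}(b)\right\}
=\frac{2}{\alpha_s}\int\frac{d^2X}{(2\pi)^2}\av{\{D_0,W_0\}}\;,\qquad
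S_y(b)=\langle\hat S\rangle_y\;,
\end{equation}
with $X=(x+\xb)/2$. We take $S$ real and independent of $X$. For an
inhomogeneous target the products below are formed before the integration
over $X$.

One application of Eq.~(\ref{map}) gives
$D_m=\sum\tr\big([\bar\psi,t^c]\,M\,[t^c,\psi]\,UM'\bar U^\dagger\big)$,
with $\psi$ and $U$ taken just below $y_m$. The identity matrix drops out of
the commutators, so the Fierz rule $t^cBt^c\to\frac12\tr B$ is exact here.
It yields
\begin{align}
2D_m=\sum\Big[&\tr M\;\tr(\bar U^\dagger\bar\psi\psi UM')
+\tr(\psi\bar\psi M)\;\tr(\bar U^\dagger UM')\nonumber\\
&-\tr(\psi M)\;\tr(\bar U^\dagger\bar\psi UM')
-\tr(\bar\psi M)\;\tr(\bar U^\dagger\psi UM')\Big]\;.\label{fierz}
\end{align}
The key point is that $M$ and $M'$ never occur in the same trace. Each term
is of the form in Eq.~(\ref{cs}). Averaging over the interval and using
$\tr\psi=0$, we get
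\begin{align}
\av{D_m}&=\frac N2\,\eta_m\left[D_{m-1}+\hat S(y_m)\,W_{m-1}\right]+R_m\;,
\qquad \av{W_m}=N\eta_m\,W_{m-1}\;,\label{rec}\\
|R_m|&\le(1-\eta_m)\Big(\Big\|\sum\bar\psi\psi\Big\|
+\sum\|\bar\psi\|\,\|\psi\|\Big)\;.\label{bound}
\end{align}
The relation for $W_m$ follows directly from Eq.~(\ref{moments}).

To see the size of $R_m$, let $\lambda$ be the largest eigenvalue of
$\sum\psi^2$. Then $|R_m|\le2(\lambda\bar\lambda)^{1/2}$. Since
$\sum_c(i[t^c,\psi])^2=(N\psi^2+\tr\psi^2)/2$, each tagged gluon multiplies
$\lambda$ by at most $N$. In the large-$N$ limit the eigenvalues of $A$ stay
finite. Thus $R_m=O(N^{m-1})$, while the first term of $\av{D_m}$ is of
order $N^{m+1}$. The remainder is suppressed by $1/N^2$ at fixed $r_0$ and
$\tau_m$.

For an incoming gluon, $U_{\rm adj}=U\otimes U^*$ up to a singlet that
$\psi$ annihilates. The amplitude is
$\psi U\otimes U^*-U\otimes(\psi U)^*$, and so
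\begin{equation}\label{adj}
\sum\tr_{\rm adj}\bar\psi\psi U\bar U^\dagger
=2N\,{\rm Re}\,(D_n\hat S^*)
-2\,{\rm Re}\sum\tr(\bar\psi U\bar U^\dagger)\,
\big[\tr(\psi U\bar U^\dagger)\big]^*\;,
\end{equation}
with $\hat S$ taken at $y_f$. For unitary $Z$ one has
$\sum_c|\tr([t^c,\psi]Z)|^2\le2\tr\psi^2$. The last term of Eq.~(\ref{adj})
is therefore $O(N^n)$, against $N^{n+2}$ for the first.

We now use the usual large-$N$ factorization of averages of traces, the
same that gives the Balitsky-Kovchegov (BK) equation~\cite{bk}. It allows us
to replace $\hat S$ by $S$ in Eqs.~(\ref{rec}) and (\ref{adj}). The recursion
is then elementary. Inserting its solution in Eq.~(\ref{factor}), we see
that $r_0$ cancels against Eq.~(\ref{eta}). The result for $|q|\ll P$ is
\begin{equation}\label{njet}
d\sigma_n=\frac{2\alpha_s^2}{p^2}\left(\frac{\ab}{\pi}\right)^{n-1}
\sum_a\frac{C_a}{C_F}\,x_Af_a(x_A)
\int\frac{d^2b}{(2\pi)^2}\,e^{-iq\cdot b}\,\Phi^{(n)}_a(b)
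\prod_{m=1}^n\frac1{k_m^2}\left(\frac{c_0^2}{P_m^2b^2}\right)^{\tau_m},
\end{equation}
where
\begin{equation}\label{nphi}
\Phi_q^{(n)}=2^{-n}F^{\rm dip}_{y_1}
+F^{\rm WW}_{y_1}\sum_{m=1}^n2^{m-n-1}S_{y_m}\;,\qquad
\Phi_g^{(n)}=S_{y_f}\,\Phi_q^{(n)}\;.
\end{equation}
For $n=1$ this is Eq.~(\ref{mainphi}). The integral converges at small $b$
for $\sum_m\tau_m<1$.

These expressions have a simple interpretation. In a planar graph the
incoming quark is color connected to the target, or to one of the tagged
gluons. The first case has weight $2^{-n}$ and gives $F^{\rm dip}$. A
connection to gluon $m$ has weight $2^{m-n-1}$ and gives a dipole at $y_m$.
The incoming quark is never connected to the outgoing one. Initial- and
final-state emissions in the last interval therefore do not interfere, and
their rescattering cancels. An incoming gluon has a second color line that
does run through to the forward jet. This line gives $S_{y_f}$.

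\subsection{Corrections at finite $N_c$}\label{sec:nc}

In the single-scattering limit $V^L=V^R$ and $D=W$, so Eq.~(\ref{njet}) is
exact in $N$. For quark-initiated dijets on any target, the only correction
is $R_1$, provided $SF^{\rm WW}$ is read as the average of the product.

For $N=3$ the identity $\tr A^4=\frac12(\tr A^2)^2$ gives
$\|\bar AA\|\le\sqrt{3/2}\,\|\bar A\|\,\|A\|$. Choose $r_0=c_0/|k|$, so that
the integrand of Eq.~(\ref{njet}) contains $\eta\,\Phi_q(b)$. By
Eq.~(\ref{bound}), its error obeys
\begin{equation}\label{su3}
|\Delta(\eta\,\Phi_q)|\le\frac{1+\sqrt{3/2}}{9}\,(1-\eta)\,\Phi_q(0)
<\frac{1-\eta}{4}\,\Phi_q(0)\;.
\end{equation}
Here $\Phi_q(0)$ is the integrated gluon density at the scale $1/r_0$. This
bound holds to all orders in $\tau$ and in the target field. It is an
absolute bound, and becomes weak in relative terms when $\eta\ll1$.

The remainder does not vanish in general. To first order in $\tau$, the
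left-hand side of Eq.~(\ref{cs}), before taking the modulus, equals
$(\tau/2\pi N)\int_z(K_{xz}-K_{\xb z})^2\tr(BU_zCU_z^\dagger)$. Summing the
four terms of Eq.~(\ref{fierz}) gives
\begin{equation}\label{r1}
R_1=\frac{\tau}{4\pi N}\int_z(K_{xz}-K_{\xb z})^2\,
\tr\Big([\bar A^j,\bar UU_z^\dagger]^\dagger\,[A^j,UU_z^\dagger]\Big)
+O(\tau^2)\;.
\end{equation}
As a check, average $A$ over color directions independently of the Wilson
lines. The trace in Eq.~(\ref{r1}) becomes proportional to
$N^2(\hat S_{x\xb}-\hat S_{xz}\hat S_{z\xb})$, and $D_1$ to
$N(N^2-1)\hat S_{x\xb}/2$ with the same coefficient. The correction is then
one BK step of the quark dipole, with weight $-1/(N^2-1)$. In the gluon
channel, Eq.~(\ref{mainphi}) contains one half of the evolution of the
adjoint dipole $S^2$. Both weights equal $(2C_a-C_A)/(2C_a)$. This is the
color factor found for a single induced gluon by Peign\'e, Arleo and
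Kolevatov and by Munier, Peign\'e and Petreska~\cite{fcel}, whose result is
the closest precursor of the cancellation above.

\section{Forward-central jet correlations}\label{sec:lhc}

\subsection{Dijet cross section and merging}\label{sec:dijet}

We now set $n=1$ and remove the restriction $|q|\ll P$. For $|q|\sim P$ only
regions of type II exist, and $x$ and $\xb$ are in the same cluster. The
integrand of Eq.~(\ref{exact}) is
$\tr\bar\omega^\dagger\bar U^\dagger U\omega$. The part proportional to
$\bar U^\dagger U-1$ costs an extra power of $\rho$, so we may set
$\bar U^\dagger U=1$.

What remains can be computed exactly. In momentum space, the noise vertex of
Eq.~(\ref{omega}) is $l^i/l^2-p^i/p^2$, with square $(p-l)^2/(l^2p^2)$. Hence
$f(p)=p^2\av{\sum\tr\omega(p)^\dagger\omega(p)}$ obeys the BFKL
equation~\cite{lr},
\begin{equation}\label{bfkl}
\partial_yf(p)=\frac{\ab}{\pi}\int_{|l|>c_0/L}\frac{d^2l}{l^2}\,f(p-l)
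+2\epsilon(p)\,f(p)\;.
\end{equation}
With the initial condition (\ref{first}), this gives Eq.~(\ref{main}) with
$\Phi_a$ replaced by
\begin{equation}
F^{\rm adj}(b)=\frac{2}{\alpha_sN}\int\frac{d^2X}{(2\pi)^2}
\av{\tr\partial^j\cT^c_\xb\,\partial^j\cT^c_x}_{y_c}\;.
\end{equation}
This is the adjoint dipole distribution of single gluon
production~\cite{kt}.

The operators in $F^{\rm adj}$ and $\Phi_a$ differ only by factors
$U\bar U^\dagger=1+O(Q_s|b|)$. Their difference in momentum space therefore
has zero integral and a power-suppressed tail. For $|q|\sim P$ the function
$G(p,l-k;\tau)$ is smooth over $|l|\ll P$. So the replacement
$F^{\rm adj}\to\Phi_a$ is a power correction there, and Eq.~(\ref{main})
holds for $|q|\sim P$.

For $|q|,|l|\ll P$ we may set $\epsilon(p)=\epsilon(k)$ in
Eq.~(\ref{bfkl}). In $b$ space its kernel becomes
$\ab\ln(L^2/b^2)+2\epsilon(k)$, so that
\begin{equation}\label{green}
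G(q-k,l-k;\tau)\simeq\int\frac{d^2b}{(2\pi)^2}\,e^{-i(q-l)\cdot b}
\left(\frac{c_0^2}{k^2b^2}\right)^{\tau}\;.
\end{equation}
This is the back-to-back singularity of the BFKL Green function; see
e.g.~\cite{dddp}. With Eq.~(\ref{green}), Eq.~(\ref{main}) reduces to
Eq.~(\ref{njet}). Thus Eq.~(\ref{main}) is correct at leading power in both
regions of $q$, which completes its derivation.

At $\tau=0$, with $S_{y_f}\to S_{y_c}$, Eq.~(\ref{main}) is the
large-$\Delta y$ limit of the ITMD formula~\cite{itmd}. In particular
$\Phi_q=({\cal F}^{(1)}_{qg}+{\cal F}^{(2)}_{qg})/2$ in the notation
of~\cite{mpr}. For a dilute target it further reduces to the same limit of
the formula used in~\cite{dhjk}. The exact off-shell matrix elements are
restored without double counting by
\begin{equation}
d\sigma_{\rm merged}=d\sigma_{\rm ITMD}+d\sigma(\tau)-d\sigma(0)\;,
\end{equation}
where the last two terms are given by Eq.~(\ref{main}).

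\subsection{Transverse momentum spectra}

At fixed imbalance and $\tau<1$, the partonic spectrum falls as
$|k|^{-4-2\tau}$. By Eq.~(\ref{factor}) this exponent is the same for every
target, channel and $N$.

For an explicit example take the model~\cite{gbw} $S_{y_c}=e^{-u}$ and
$S_{y_f}=e^{-ru}$. Here $u=Q^2b^2/4$, $Q$ is the saturation scale at $y_c$,
and $r$ is the ratio of the squared saturation scales. In the Gaussian
approximation, used only for this example, one has~\cite{dmxy}
\begin{equation}
F^{\rm dip}=F_0(1-u)e^{-u}\;,\quad
F^{\rm WW}=F_0\,\frac{1-e^{-2u}}{2u}\;,\quad
F^{\rm adj}=F_0(1-2u)e^{-2u}\;.
\end{equation}
At $q=0$ the $l$ integral in Eq.~(\ref{main}) equals
\begin{equation}\label{peak}
\frac{F_0\,\Gamma(1-\tau)}{2\pi Q^2}
\left(\frac{c_0^2Q^2}{4k^2}\right)^{\tau}
\left[\frac{r+\tau}{(1+r)^{2-\tau}}
+\frac{(3+r)^\tau-(1+r)^\tau}{2\tau}\right]
\end{equation}
for incoming gluons. For incoming quarks one sets $r=0$.

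Attaching the Green function to $F^{\rm adj}$, in the spirit of~\cite{klm},
would replace the square bracket by $2^\tau\tau$. In the quark channel the
correct value is larger by factors of $3.0$, $1.7$ and $1.3$ at $\tau=1/4$,
$1/2$ and $3/4$. The single-density prescription thus fails at leading power
in the back-to-back region.

\subsection{Rapidity dependence}

Let $\sigma_a(b)$ be the Fourier transform in $q$ of the back-to-back cross
section in channel $a$, divided by $x_Af_a$. Eq.~(\ref{njet}) implies
\begin{equation}\label{rap}
\frac{\partial\ln\sigma_q(b)}{\partial y_f}=-\ab\ln\frac{k^2b^2}{c_0^2}\;,
\qquad
\frac{\sigma_g(b)}{\sigma_q(b)}=\frac{C_A}{C_F}\,S_{y_f}(b)\;.
\end{equation}
The first relation does not involve the target. In the quark channel, the
ratio of proton-nucleus to proton-proton cross sections in $b$ space is
therefore independent of the forward rapidity. This is so even when the
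target is saturated at the scale $1/|b|$ throughout the interval.

The second relation shows that the gluon channel probes the target at two
momentum fractions, $x_B\sim|k|e^{-y_c}/\sqrt s$ and $x_Be^{-\Delta y}$. In
the formulas of~\cite{dhjk,itmd,hkks} all distributions are evaluated at
$x_B$. For $\Delta y=4$ the second momentum fraction is about 55 times
smaller.

\subsection{Azimuthal dependence}

Let $\delta=\pi-\Delta\phi$ be small. Integrate $|p|$ over a window around
$|k|$ that is much wider than $Q_s$ and $|k\delta|$. For $\tau<1/2$,
Eq.~(\ref{njet}) gives
\begin{equation}\label{azim}
\frac{d\sigma}{dy_f\,dy_c\,d^2k\,d\delta}
=\frac{2\alpha_s^2}{\pi|k|^3}\sum_a\frac{C_a}{C_F}\,x_Af_a
\int_0^\infty db\,\cos(|k|\delta\,b)
\left(\frac{c_0}{|k|b}\right)^{2\tau}\Phi_a(b)\;.
\end{equation}
The peak has width $Q_s/|k|$, and multiple scattering changes its shape at
order one. Relative to the angle-integrated rate, its height scales as
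$(|k|/Q_s)^{1-2\tau}$, up to logarithms. At $\tau=1/2$ the integral becomes
dominated by $b\sim1/|k|$, and the power enhancement is lost. At leading
logarithmic accuracy this happens at $\Delta y=1/(2\ab)$, or about $3.5$ for
$\alpha_s=0.15$.

The moments $\av{\cos j\Delta\phi}$ with smooth jet cuts behave differently.
A smooth weight in $p$ forces $|b|\sim1/P$, so the argument of
Sec.~\ref{sec:dijet} applies. At leading power these moments are given by
linear inter-jet evolution, whichever of the distributions above is used.
The shape of the peak is therefore the observable that is sensitive to
rescattering. This parallels the Monte Carlo finding of~\cite{dhjk} that the
full $\Delta\phi$ distribution discriminates better than the mean cosine.

\section{Summary and outlook}\label{sec:conc}

We have obtained forward-central jet correlations with the rapidity interval
between the jets and the multiple scattering on the target both summed to
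all orders. The back-to-back cross section factorizes at any $N_c$,
Eq.~(\ref{factor}). At large $N_c$ it has the closed form (\ref{njet}) for
any number of tagged jets, and the dijet result extends to all azimuthal
separations, Eq.~(\ref{main}). The inputs are the BFKL Green function, the
dipole amplitude and the two standard small-$x$ gluon distributions. No
evolution equation at unequal rapidities is left to solve.

The calculation has definite limits. The power counting is done order by
order, and power-suppressed terms are not resummed. At finite $N_c$ we have
bounded the quark-channel remainder and computed its first order, but we
have not summed it. Running coupling and the Sudakov logarithms that are not
enhanced by $\Delta y$~\cite{mxy,mswxy} lie beyond our accuracy. So do chains
started by two different partons of the large-$x$ hadron. These effects will
be needed for a comparison with LHC data, which we have not attempted.

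A natural next step is to test the two relations in Eq.~(\ref{rap}), by
varying the forward rapidity at fixed central rapidity in proton-proton and
proton-lead collisions. Eq.~(\ref{nphi}) gives the corresponding prediction
when further jets are tagged inside the interval.

\begin{thebibliography}{99}\raggedright
\bibitem{dhjk} M.~Deak, F.~Hautmann, H.~Jung and K.~Kutak, arXiv:1012.6037.
\bibitem{cch} S.~Catani, M.~Ciafaloni and F.~Hautmann, Nucl.\ Phys.\ B{\bf 366} (1991) 135.
\bibitem{dhjk09} M.~Deak, F.~Hautmann, H.~Jung and K.~Kutak, JHEP {\bf 0909} (2009) 121.
\bibitem{dmxy} F.~Dominguez, C.~Marquet, B.-W.~Xiao and F.~Yuan, Phys.\ Rev.\ D{\bf 83} (2011) 105005.
\bibitem{mpr} C.~Marquet, E.~Petreska and C.~Roiesnel, arXiv:1608.02577.
\bibitem{bkk} M.~Bury, P.~Kotko and K.~Kutak, Eur.\ Phys.\ J.\ C{\bf 79} (2019) 152.
\bibitem{itmd} P.~Kotko, K.~Kutak, C.~Marquet, E.~Petreska, S.~Sapeta and A.~van Hameren, JHEP {\bf 1509} (2015) 106.
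\bibitem{abk} T.~Altinoluk, R.~Boussarie and P.~Kotko, JHEP {\bf 1905} (2019) 156.
\bibitem{mxy} A.H.~Mueller, B.-W.~Xiao and F.~Yuan, Phys.\ Rev.\ D{\bf 88} (2013) 114010.
\bibitem{hkks} A.~van Hameren, P.~Kotko, K.~Kutak and S.~Sapeta, arXiv:2010.13066.
\bibitem{trijet} P.~Caucal, M.~Guerrero Morales and F.~Salazar, arXiv:2604.07509.
\bibitem{review} P.~Caucal and F.~Salazar, arXiv:2610.26004.
\bibitem{bfkl} E.A.~Kuraev, L.N.~Lipatov and V.S.~Fadin, Sov.\ Phys.\ JETP {\bf 44} (1976) 443; I.I.~Balitsky and L.N.~Lipatov, Sov.\ J.\ Nucl.\ Phys.\ {\bf 28} (1978) 822.
\bibitem{mn} A.H.~Mueller and H.~Navelet, Nucl.\ Phys.\ B{\bf 282} (1987) 727.
\bibitem{mswxy} A.H.~Mueller, L.~Szymanowski, S.~Wallon, B.-W.~Xiao and F.~Yuan, arXiv:1512.07127.
\bibitem{cns} A.~Chernyshev, M.~Nefedov and V.~Saleev, arXiv:2506.10458.
\bibitem{jmk} J.~Jalilian-Marian and Yu.V.~Kovchegov, Phys.\ Rev.\ D{\bf 70} (2004) 114017.
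\bibitem{klw} A.~Kovner, M.~Lublinsky and H.~Weigert, Phys.\ Rev.\ D{\bf 74} (2006) 114023; A.~Kovner and M.~Lublinsky, JHEP {\bf 0611} (2006) 083.
\bibitem{it} E.~Iancu and D.N.~Triantafyllopoulos, arXiv:1307.1559.
\bibitem{lr} T.~Lappi and A.~Ramnath, arXiv:1904.00782.
\bibitem{klm} D.~Kharzeev, E.~Levin and L.~McLerran, hep-ph/0403271; K.~Dusling and R.~Venugopalan, arXiv:1210.3890.
\bibitem{biw} J.-P.~Blaizot, E.~Iancu and H.~Weigert, Nucl.\ Phys.\ A{\bf 713} (2003) 441.
\bibitem{bk} I.~Balitsky, Nucl.\ Phys.\ B{\bf 463} (1996) 99; Yu.V.~Kovchegov, Phys.\ Rev.\ D{\bf 60} (1999) 034008.
\bibitem{fcel} S.~Peign\'e, F.~Arleo and R.~Kolevatov, arXiv:1402.1671; S.~Munier, S.~Peign\'e and E.~Petreska, arXiv:1603.01028.
\bibitem{kt} Yu.V.~Kovchegov and K.~Tuchin, Phys.\ Rev.\ D{\bf 65} (2002) 074026.
\bibitem{dddp} V.~Del Duca, L.J.~Dixon, C.~Duhr and J.~Pennington, arXiv:1309.6647.
\bibitem{gbw} K.~Golec-Biernat and M.~W\"usthoff, Phys.\ Rev.\ D{\bf 59} (1998) 014017.
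\end{thebibliography}
\end{document}
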